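\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,geometry,parskip,hyperref}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\Iso}{\mathrm{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\scrJ}{\mathscr{J}}
\newcommand{\scrO}{\mathscr{O}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\rmi}{\mathrm{i}}
\DeclareRobustCommand{\Czero}{\texorpdfstring{\(\mathfrak{C}_0\)}{C0}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

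\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title{Local Homogeneity of Closed Aspherical \Czero-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
All known Riemannian \Czero-spaces are locally homogeneous, and it is an open
problem whether this must be so. We show that the connected isometry group of
the universal cover of any closed \Czero-space acts cocompactly. In particular,
closed aspherical \Czero-spaces of every dimension are locally homogeneous.
\end{abstract}

\maketitle

\section{Preliminaries}
Let \((N,g)\) be a connected Riemannian manifold of dimension \(n\), with
Levi--Civita connection \(\nabla\), curvature tensor
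\(\rmR(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}\) and Laplacian
\(\Delta=\operatorname{div}\grad\). Along a geodesic \(\gamma\), a prime
denotes the covariant derivative, and
\(R_\gamma\coloneqq\rmR(\,\cdot\,,\dot\gamma)\dot\gamma\) is the Jacobi operator.

\begin{definition}[{\cite[Ch.~2.9]{BTV}}]
We call \((N,g)\) a \Czero-space if each geodesic \(\gamma\) carries a parallel
field \(C_\gamma\) of skew-symmetric endomorphisms with
\begin{equation}\label{eq:C0}
  R_\gamma'=[C_\gamma,R_\gamma]
\end{equation}
\end{definition}

No regularity of \(\gamma\mapsto C_\gamma\) is assumed. By~\eqref{eq:C0}, the
eigenvalues of \(R_\gamma\) are constant, that is, \((N,g)\) is a
\(\mathfrak C\)-space. In particular, \(g\) is real-analytic~\cite{BV}. Hence
the following classical facts apply, where \(\Lambda\cdot{}\) denotes the action
of an endomorphism on tensors as a derivation.

\begin{theorem}[{\cite[Ch.~VI, \S\S6--7]{KN}, \cite{No}}]\label{th:classical}
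Let \(M\) be a complete, simply connected, real-analytic Riemannian manifold.
\begin{enumerate}
\item A linear isometry \(T_pM\to T_qM\) that preserves \(\nabla^m\rmR\) for all
  \(m\ge0\) is the differential of an isometry of \(M\).
\item If \(Y\in T_pM\) and \(\Lambda\in\mathfrak{so}(T_pM)\) satisfy
  \(\nabla_Y\nabla^m\rmR=\Lambda\cdot\nabla^m\rmR\) for all \(m\ge0\), then there
  is a Killing field \(Z\) on \(M\) with \(Z|_p=Y\) and \(\nabla Z|_p=\Lambda\).
\end{enumerate}
\end{theorem}

\subsection{The homogeneity problem}
Equation~\eqref{eq:C0} holds whenever \(\gamma\) is an orbit of a one-parameter
group of isometries, so G.O.\ spaces are \Czero-spaces. It also holds on
generalized Heisenberg groups, most of which are not G.O.~\cite{BTV}. Thus
\eqref{eq:C0} need not come from a Killing field, and one may ask whether it
forces any local isometries to exist.

Whether \Czero-spaces, or the larger classes of \(\mathfrak C\)-spaces and D'Atri
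spaces, are locally homogeneous has been a basic open question since the 1990s;
see \cite{BPV,BTV,GV,KPV}. There are positive answers in dimension at most
three~\cite{BV}, for semi-symmetric spaces~\cite{Bo}, and for five-dimensional
Sasakian manifolds~\cite{GV}. In arbitrary dimension, Knieper, Park and
Peyerimhoff~\cite{KPP} proved local symmetry for closed rank one D'Atri spaces
without conjugate points whose horospherical mean curvature is continuous.

Building on~\cite{JW}, Jentsch~\cite{J1} attached to every \Czero-space a minimal
polynomial, which records the constant coefficient differential equations
satisfied by the Jacobi operators. He computed it for generalized Heisenberg
groups in~\cite{J2}. These equations involve only the components
\(\rmR(\,\cdot\,,\dot\gamma)\dot\gamma\) of the curvature. The starting point of
this article is that \emph{all} components of \emph{all} tensors
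\(\nabla^m\rmR\) satisfy equations of this kind.

\subsection{Exponential polynomials}
An \emph{exponential polynomial} is a finite sum
\(E(t)=\sum_j p_j(t)e^{\lambda_jt}\) with distinct \emph{exponents}
\(\lambda_j\in\bbC\) and nonzero \(p_j\in\bbC[t]\). Its \emph{order} is the least
degree of a nonzero polynomial \(P\) with \(P(\partial_t)E=0\). Sums, products,
derivatives, primitives and translates of exponential polynomials are again such,
with orders bounded in terms of the given orders. The \emph{type}
\[
  \tau(E)\coloneqq\max_j\operatorname{Im}\lambda_j,\qquad \tau(0)\coloneqq-\infty
\]
satisfies \(\tau(E_1E_2)=\tau(E_1)+\tau(E_2)\) and
\(\tau(E_1+E_2)\le\max\{\tau(E_1),\tau(E_2)\}\).

We call \(E\) \emph{tempered} if all its exponents lie in \(\rmi\bbR\). If \(E\) is
bounded on \(\bbR\), then it is tempered and the \(p_j\) are constant. If \(E\) is
tempered and \(E(t)\to0\) as \(t\to+\infty\), then \(E=0\).

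Let \(\Omega\) be a manifold. A smooth function \(E\colon\Omega\times\bbR\to\bbC\)
is a \emph{family of order \(\le d\)} if each member \(E(z,\cdot\,)\) is an
exponential polynomial of order \(\le d\). The next three lemmas are elementary
and are proved in Appendix~\ref{se:appendix}. The second is a weak form of
Tur\'an's inequality.

\begin{lemma}\label{le:family}
Let \(E\) be a family of order \(\le d\) and \(V\) a vector field on \(\Omega\).
\begin{enumerate}
\item \(VE\) is a family of order \(\le2d\). If all members of \(E\) are tempered,
  then so are all members of \(VE\).
\item For \(z\) in an open dense subset of \(\Omega\), every exponent of
  \(VE(z,\cdot\,)\) is an exponent of \(E(z,\cdot\,)\). On this subset the exponents
  of \(E\) are locally bounded.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{le:growth}
For \(d\ge1\) there is a constant \(c_d\) such that every tempered \(E\) of order
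\(\le d\) satisfies \(|E(t)|\le c_d(1+t)^d\max_{[0,d]}|E|\) for all \(t\ge0\).
\end{lemma}

\begin{lemma}\label{le:Hankel}
Let \(h_0,h_1,\ldots\) be holomorphic functions on a domain in \(\bbC\). If all
minors of some fixed size of the matrix \((h_{i+j})_{i,j\ge0}\) vanish, then
\(\sum_m|h_m|/m!\) converges locally uniformly.
\end{lemma}

\section{The main result}
From now on, \((N,g)\) is a \emph{closed} \Czero-space and \(M\) is its universal
Riemannian cover. We write \(\Iso\) for the isometry group of \(M\), \(G\) for its
identity component, and \(\Gamma\cong\pi_1(N)\) for the group of deck
transformations.

\begin{theorem}\label{th:main_1}
Let \((N,g)\) be a closed \Czero-space. Then \(M/G\) is compact. Consequently:
\begin{enumerate}
\item \(\Gamma\cap G\) has finite index in \(\Gamma\) and is a cocompact lattice in
  the connected Lie group \(G\).
\item \(M\) is equivariantly diffeomorphic to \(G\times_KS\), where \(K\subseteq G\)
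  is a maximal compact subgroup and \(S\) is a closed, simply connected
  \(K\)-manifold.
\item Every \(G\)-orbit has codimension at most
  \(\max\{j\mid H_j(M;\bbZ)\ne0\}\).
\end{enumerate}
\end{theorem}

Recall that \(N\) is \emph{aspherical} if \(M\) is contractible. In this case
Theorem~\ref{th:main_1} solves the homogeneity problem.

\begin{theorem}\label{th:main_2}
Every closed aspherical \Czero-space is locally homogeneous.
\end{theorem}

There is no assumption on the dimension, the sign of the curvature, the rank or
conjugate points. An essential step in the proof concerns the algebra \(\scrA\) of
\emph{curvature invariants}. Its elements are the functions on \(M\) given by
\(\mathbf O(n)\)-invariant complex polynomials in the components of
\(\rmR,\nabla\rmR,\nabla^2\rmR,\ldots\)

\begin{theorem}\label{th:eigenfunctions}
Let \((N,g)\) be a closed \Czero-space. Then \(\scrA\) consists exactly of the
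finite sums of \(\Iso\)-invariant eigenfunctions of \(\Delta\).
\end{theorem}

Theorem~\ref{th:main_1} also shows that the fundamental group decides whether the
geodesic flow has positive entropy.

\begin{theorem}\label{th:entropy}
For a closed \Czero-space the following are equivalent:
\begin{enumerate}
\item \(\pi_1(N)\) is amenable.
\item \(\pi_1(N)\) is virtually nilpotent.
\item The geodesic flow has zero topological entropy.
\end{enumerate}
If they hold, then all harmonic one-forms on \(N\) have constant length. In
particular, closed simply connected \Czero-spaces are rationally elliptic, and
\Czero-metrics on tori are flat.
\end{theorem}

\subsection{Overview of the proof}
In Section~\ref{se:curvature} we show that the components of \(\nabla^m\rmR\) are
exponential polynomials along every geodesic, and that exponentially decaying
Jacobi fields come from Killing fields. The first argument is in the spirit of
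Ritt's theorem on quotients of exponential sums~\cite{Ri}. The idea of producing
Killing fields from contraction is familiar from the rigidity theory of Anosov
flows~\cite{BFL}. Theorem~\ref{th:eigenfunctions} is proved in
Section~\ref{se:Laplacian}. Eigenfunctions that are finite exponential sums along
geodesics also occur, under different hypotheses, in work of Greilhuber and
Speciel~\cite{GS}.

We then suppose that \(M/G\) is noncompact. In Section~\ref{se:harmonic} we
construct a \(G\)-invariant harmonic Riemannian submersion
\(x\colon M\to\bbR^k\) with \(k\ge1\). Here we combine the fixed point argument of
weak KAM theory~\cite{Fa} with the barrier proof~\cite{EH} of the
Cheeger--Gromoll theorem~\cite{CG}, and \eqref{eq:C0} replaces the Ricci bound.
Bochner's formula cannot show that \(\mathrm dx\) is parallel, since Heisenberg
groups carry harmonic Riemannian submersions for which it is not. Instead, we use
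Theorem~\ref{th:eigenfunctions} to continue \(x\) along geodesics to complex time
(Section~\ref{se:complex}). A growth estimate then forces \(x\) to be affine,
which contradicts its \(G\)-invariance.

\subsection{Concluding remarks on Theorems~\ref{th:main_1} and~\ref{th:main_2}}
Every generalized Heisenberg group has a cocompact lattice~\cite{CD}. Hence, in
Theorem~\ref{th:main_2}, ``locally homogeneous'' cannot be improved to ``locally
symmetric'', nor even to ``covered by a G.O.\ space''.

We do not settle the homogeneity problem in full. Noncompact manifolds are not
treated, and Theorem~\ref{th:main_1} gives no information when \(\pi_1(N)\) is
finite. It shows that any inhomogeneity of a closed \Czero-space is confined to
the compact fibers \(S\) of the bundle \(M\to G/K\).

\section{The curvature tensor along geodesics}\label{se:curvature}
Components of tensors along a geodesic always refer to a parallel orthonormal
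frame. Let \(\scrJ_\gamma\) be the \(2n\)-dimensional space of Jacobi fields along
\(\gamma\colon\bbR\to M\), with the symplectic form
\(\omega(J_1,J_2)\coloneqq\langle J_1',J_2\rangle-\langle J_1,J_2'\rangle\).
In a parallel frame, \(C\coloneqq C_\gamma\) is a constant matrix, and
\eqref{eq:C0} says that \(R_\gamma(t+s)=e^{sC}R_\gamma(t)e^{-sC}\). Therefore
\begin{equation}\label{eq:shift}
  (e^{sL_\gamma}J)(t)\coloneqq e^{-sC}J(t+s)
\end{equation}
defines a one-parameter group of symplectic automorphisms of \(\scrJ_\gamma\).
Since \(J(t)=e^{tC}(e^{tL_\gamma}J)(0)\), the components of every Jacobi field are
exponential polynomials of order \(\le2n^2\).

The generalized eigenspaces of \(L_\gamma\) give an \(\omega\)-orthogonal splitting
into symplectic subspaces
\[
  \scrJ_\gamma=\scrJ^0_\gamma\oplus\scrJ^{\mathrm{hyp}}_\gamma
\]
where \(\scrJ_\gamma^0\) belongs to the eigenvalues in \(\rmi\bbR\). Fields in
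\(\scrJ_\gamma^0\) have tempered components. The space
\(\scrJ_\gamma^{\mathrm{hyp}}\) is spanned by fields \(J\) for which \((J,J')\)
decays exponentially as \(t\to+\infty\) or as \(t\to-\infty\).

Let \(Y_s(t)\) be the \(n\times n\) matrix solution of the Jacobi equation with
\(Y_s(s)=0\) and \(Y_s'(s)=\Id\). By~\eqref{eq:shift},
\(Y_s(t)=e^{sC}Y_0(t-s)e^{-sC}\). Thus the nonzero exponential polynomial
\(\theta_\gamma\coloneqq\det Y_0\) satisfies
\begin{equation}\label{eq:theta}
  \det Y_s(t)=\theta_\gamma(t-s)
\end{equation}

\begin{proposition}\label{p:finite_order}
Along every geodesic, the components of \(\nabla^m\rmR\) are exponential
polynomials whose order is bounded in terms of \(m\) and \(n\).
\end{proposition}

\begin{proof}
Fix an orthonormal frame \(e\colon\bbR^n\to T_pM\). For \(\xi\in\bbR^n\), let
\(e(\xi)\) be its parallel translate to \(\exp_p(e\xi)\) along
\(\gamma(t)\coloneqq\exp_p(te\xi)\), and set
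\[
  A(\xi)\coloneqq e(\xi)^{-1}\circ\mathrm d_{e\xi}\exp_p\circ\,e
\]
Then \(tA(t\xi)=Y_0(t)\), so \((\xi,t)\mapsto tA(t\xi)\) is a family of order
\(\le2n^2\). By Lemma~\ref{le:family}~(a), its partial derivatives
\(t^{1+|\beta|}(\partial^\beta A)(t\xi)\) with respect to \(\xi\) have order bounded
in terms of \(n\) and \(|\beta|\).

Near a point where \(\det A\ne0\), the variables \(\xi\) are local coordinates, and
\(A(\xi)\,\mathrm d\xi\) is the coframe dual to \(e(\xi)\). Hence a component of
\(\nabla^m\rmR\) in the frame \(e(\xi)\), multiplied by a suitable power of
\(\det A\), is a universal polynomial in the \(\partial^\beta A\). Let \(f(t)\) be this
component at \(t\xi\). As the zeros of \(\theta_\gamma(t)=t^n\det A(t\xi)\) are
isolated, we obtain integers \(a,b,d_1,d_2\ge0\), depending only on \(m\) and \(n\),
such that
\[
  \Theta(t)\coloneqq t^b\theta_\gamma(t)^a\qquad\text{and}\qquad\Theta(t)f(t)
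\]
are exponential polynomials of order \(\le d_1\) and \(\le d_2\), respectively.

Now move the base point to \(\gamma(s)\). By~\eqref{eq:theta}, the function
\(t\mapsto\Theta(t-s)f(t)\) has order \(\le d_2\) for every \(s\). The translates of
\(\Theta\) span a nonzero complex vector space of dimension \(\le d_1\). This space
is invariant under \(\partial_t\), so it contains an eigenvector \(e^{\lambda t}\).
Thus \(e^{\lambda t}f(t)\), and hence \(f\), is an exponential polynomial of order
\(\le d_1d_2\).
\end{proof}

\subsection{Jacobi fields that extend to Killing fields}
Consider a geodesic variation \(\gamma_\varepsilon\) of \(\gamma\) with variation
field \(J\), and a smooth family of parallel orthonormal frames \(e_\varepsilon(t)\)
along \(\gamma_\varepsilon\). Define the skew-symmetric field \(\Lambda\) along
\(\gamma\) by
\(\frac{\nabla}{\partial\varepsilon}\big|_0e_\varepsilon=\Lambda e_0\). Write
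\(\Phi[e]\) for the components of a tensor \(\Phi\) in the frame \(e\). Then
\begin{equation}\label{eq:variation}
  \Lambda'=\rmR(\dot\gamma,J),\qquad
  \frac{\partial}{\partial\varepsilon}\Big|_0\Phi[e_\varepsilon]
  =(\nabla_J\Phi-\Lambda\cdot\Phi)[e_0]
\end{equation}

\begin{proposition}\label{p:Killing}
Every \(J\in\scrJ_\gamma^{\mathrm{hyp}}\) is the restriction of a Killing field of
\(M\).
\end{proposition}

\begin{proof}
By linearity and by reversing \(\gamma\), we may assume that \((J,J')\) decays
exponentially as \(t\to+\infty\). All tensors \(\nabla^m\rmR\) are bounded because
\(N\) is compact. Hence \(\Lambda'=\rmR(\dot\gamma,J)\) has a skew-symmetric solution
with \(\Lambda(t)\to0\). The Jacobi equation gives \((\Lambda\dot\gamma)'=J''\), and
therefore \(\Lambda\dot\gamma=J'\).

Choose a curve of frames \(e_\varepsilon(0)\) whose foot point has initial velocity
\(J(0)\) and whose initial covariant derivative is \(\Lambda(0)e_0(0)\). Write
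\(\dot\gamma(0)=e_0(0)\xi\), let \(\gamma_\varepsilon\) have initial velocity
\(e_\varepsilon(0)\xi\), and extend the frames by parallel translation. This
variation has exactly the data \((J,\Lambda)\).

Let \(\Phi\coloneqq\nabla^m\rmR\). By Proposition~\ref{p:finite_order},
\(\Phi[e_\varepsilon(t)]\) is a family of bounded order. Its members are bounded,
hence tempered. By Lemma~\ref{le:family}~(a) and~\eqref{eq:variation}, the
components of \(\nabla_J\Phi-\Lambda\cdot\Phi\) are tempered. They tend to zero, so
they vanish. Theorem~\ref{th:classical}~(b) now gives a Killing field \(Z\) with
\(Z=J(0)\) and \(\nabla Z=\Lambda(0)\) at \(\gamma(0)\). The Jacobi fields
\(Z\circ\gamma\) and \(J\) have the same initial data.
\end{proof}

For Killing fields \(Z_1,Z_2\), skew-symmetry of \(\nabla Z_i\) yields
\begin{equation}\label{eq:omega}
  \omega(Z_1\circ\gamma,Z_2\circ\gamma)=\langle[Z_1,Z_2],\dot\gamma\rangle
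\end{equation}
We call \(\gamma\) \emph{horizontal} if it is orthogonal to the \(G\)-orbit at one
of its points, and hence at all of them.

\begin{corollary}\label{co:horizontal}
Along a horizontal geodesic, all Jacobi fields have tempered components.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:Killing} and~\eqref{eq:omega}, the form \(\omega\) vanishes on
the symplectic subspace \(\scrJ_\gamma^{\mathrm{hyp}}\). Hence this subspace is zero.
\end{proof}

\section{Curvature invariants and the Laplacian}\label{se:Laplacian}
Clearly \(\Delta\scrA\subseteq\scrA\). For \(f\in\scrA\) and \(X\in TM\), set
\(f_X(t)\coloneqq f(\exp tX)\). By Proposition~\ref{p:finite_order}, this is a
family of bounded order, parameterized by \(TM\).

\begin{lemma}\label{le:type}
Let \(f\in\scrA\) be real. Then \(\tau\bigl((\Delta f)_X\bigr)\le\tau(f_X)\) for all
\(X\) in an open dense subset of \(TM\).
\end{lemma}

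\begin{proof}
Identify \(TM\) with \(T^*M\). Let \(\pi\colon TM\to M\) be the projection and
\(\mathcal G_t\) the geodesic flow. The Hamiltonian vector field \(V\) of
\(X\mapsto\mathrm df(X)\) is the cotangent lift of \(\grad f\). Hence
\(\mathcal L_V\pi^*\vol=(\Delta f\circ\pi)\,\pi^*\vol\). Pulling back by the
symplectomorphism \(\mathcal G_t\), we obtain at \(X\)
\begin{equation}\label{eq:Lie}
  \mathcal L_{V_t}\vartheta_t=(\Delta f)_X(t)\,\vartheta_t,\qquad
  \vartheta_t\coloneqq(\pi\circ\mathcal G_t)^*\vol
\end{equation}
where \(V_t\) is the Hamiltonian vector field of \(X\mapsto f_X'(t)\).

Work in canonical local coordinates on \(TM\). The coefficients of \(\vartheta_t\)
are determinants of \(n\) Jacobi fields, so they are families of bounded order. At
each \(X\) they do not all vanish; let \(\sigma(X)\in\bbR\) be the largest of their
types. Each coefficient on the left of~\eqref{eq:Lie} is a linear combination of
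products of two factors. One is a first or second \(X\)-derivative of \(f_X'(t)\).
The other is a coefficient of \(\vartheta_t\) or a first \(X\)-derivative of one. By
Lemma~\ref{le:family}, on an open dense set these products have type at most
\(\tau(f_X)+\sigma(X)\). On the right of~\eqref{eq:Lie}, some coefficient has type
\(\tau((\Delta f)_X)+\sigma(X)\).
\end{proof}

\subsection{Proof of Theorem~\ref{th:eigenfunctions}}
Let \(f\in\scrA\) be real, and let \(\mathscr V\) be the real span of
\(f,\Delta f,\Delta^2f,\ldots\) We claim that \(\dim\mathscr V<\infty\).

By Lemma~\ref{le:family}~(b), there are \(\sigma>0\) and a nonempty open set
\(U\subseteq TM\) on which \(\tau(f_X)\le\sigma\). By Lemma~\ref{le:type} and
Baire's theorem, for \(X\) in a dense subset of \(U\) we have \(\tau(h_X)\le\sigma\)
for all \(h\in\mathscr V\). Since \(h_X\) is real and bounded, it is then a
trigonometric sum with frequencies in \([-\sigma,\sigma]\). Bernstein's inequality
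gives
\[
  \bigl|h_X^{(m)}(0)\bigr|\le\sigma^m\norm{h}_\infty\qquad(m\ge0)
\]
and by continuity this holds for all \(X\in U\).

Fix \(p\in\pi(U)\). On \(T_pM\), the function \(X\mapsto h_X^{(m)}(0)\) is a
polynomial of degree \(\le m\). By the Bernstein--Walsh inequality, such a
polynomial, if bounded by \(1\) on a given real cube, is bounded by \(c^m\) on a
given compact subset of \(T_pM\otimes\bbC\), with \(c\) independent of \(m\).
Therefore the functions
\[
  h(\exp_pX)=\sum_{m\ge0}\frac{h_X^{(m)}(0)}{m!}
  \qquad(h\in\mathscr V,\ \norm{h}_\infty\le1)
\]
form a locally bounded family of entire functions. The exponential map sends a
closed ball of \(T_pM\) onto \(N\). By Montel's theorem, the unit ball of
\((\mathscr V,\norm{\cdot}_\infty)\) is totally bounded. This proves the claim.

As \(\Delta\) is symmetric with respect to \(L^2(N)\), it is diagonalizable on
\(\mathscr V\). Thus \(\scrA\) is spanned by eigenfunctions, and these are
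\(\Iso\)-invariant.

For the converse, suppose that all curvature invariants agree at \(p\) and \(q\).
Invariant polynomials separate the orbits of \(\mathbf O(n)\). Hence, for every
\(m\), some linear isometry \(T_pM\to T_qM\) preserves
\(\rmR,\ldots,\nabla^m\rmR\). By compactness, one of them does so for all \(m\), and
\(q\in\Iso\,p\) by Theorem~\ref{th:classical}~(a). The Stone--Weierstrass theorem
shows that \(\scrA\) is dense in the continuous functions on the compact space
\(M/\Iso\).

Now let \(u\) be \(\Iso\)-invariant with \(\Delta u=\lambda u\). Subtract from \(u\) its
orthogonal projection onto the finite-dimensional space
\(\scrA\cap\ker(\Delta-\lambda)\). The remainder is orthogonal to every
eigenfunction in \(\scrA\), hence to \(\scrA\). By density it vanishes.\qed

\section{Harmonic functions on the orbit space}\label{se:harmonic}
With the distance between orbits, \(M/G\) is a proper geodesic metric space. The
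discrete group \(\Iso/G\) acts on it properly, cocompactly and isometrically. Hence
\(\Iso/G\) is finitely generated, and it is finite if and only if \(M/G\) is compact.

\begin{lemma}\label{le:nilpotent}
The group \(\Iso/G\) is virtually nilpotent.
\end{lemma}

\begin{proof}
Fix \(p\in M\) and put \(d\coloneqq2n^2\). Along unit speed horizontal geodesics
from \(p\), the entries of \(Y_0\) are tempered by Corollary~\ref{co:horizontal},
have order \(\le d\), and are uniformly bounded on \([0,d]\). By
Lemma~\ref{le:growth}, the restriction of \(\exp_p\) to the ball of radius \(r\ge1\)
in \((T_pGp)^\perp\) has Lipschitz constant \(O(r^d)\).

A shortest segment from \(p\) to an orbit is horizontal. Hence this ball is mapped
onto the ball of radius \(r\) about \(Gp\) in \(M/G\), which is therefore covered by
\(O(r^{(d+1)n})\) balls of radius one. By properness, only a bounded number of
elements of \(\Iso/G\) move \(Gp\) into any one of them. Thus \(\Iso/G\) has
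polynomial growth, and it is virtually nilpotent by Gromov's theorem~\cite{Gr}.
\end{proof}

\emph{Until the contradiction in Section~\ref{se:proof}, we assume that \(M/G\) is
noncompact.} Then there is a normal subgroup \(\Iso_1\supseteq G\) of finite index
in \(\Iso\) such that \(\Iso_1/G\) is infinite, finitely generated and nilpotent.
Hence \(\Hom(\Iso_1/G,\bbR)\) has finite dimension \(k\ge1\). The manifold
\(N_1\coloneqq M/(\Gamma\cap\Iso_1)\) is closed.

\begin{proposition}\label{p:harmonic}
For each \(c\in\Hom(\Iso_1/G,\bbR)\) there is a harmonic function
\(b\colon M\to\bbR\) such that \(\norm{\grad b}\) is constant and
\begin{equation}\label{eq:equivariant}
  b(ap)=b(p)+c(a)\qquad(a\in\Iso_1,\ p\in M)
\end{equation}
\end{proposition}

\begin{proof}
We may assume \(c\ne0\). The action of \(\Iso_1\) is proper and cocompact, so there
is \(\kappa\in C_c^\infty(M)\) with
\(\int_{\Iso_1}\kappa(a^{-1}p)\,\mathrm da=1\) for all \(p\), where \(\mathrm da\) is a
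left Haar measure. Then
\(b_0(p)\coloneqq\int_{\Iso_1}\kappa(a^{-1}p)c(a)\,\mathrm da\)
satisfies~\eqref{eq:equivariant}, and hence is \(\ell\)-Lipschitz for some \(\ell\).

\emph{A fixed point.} Let \(\mathscr S\) be the set of \(\ell\)-Lipschitz solutions
of~\eqref{eq:equivariant} that vanish at a given point \(o\). Then
\(\mathscr S-b_0\) is a nonempty compact convex subset of \(C(N_1)\). Set
\[
  \scrH b(p)\coloneqq\min_{q\in M}\bigl(b(q)+\tfrac12d(p,q)^2\bigr)
\]
This operator preserves~\eqref{eq:equivariant} and does not increase uniform
distances. If \(b\) is \(\ell\)-Lipschitz, moving a minimizer \(q\) towards \(p\) shows
that \(d(p,q)\le\ell\). Hence
\(\scrH b(p')-\scrH b(p)\le\ell\,d(p,p')+\frac12d(p,p')^2\), and subdividing
segments shows that \(\scrH b\) is \(\ell\)-Lipschitz. Schauder's theorem, applied to
\(b\mapsto\scrH b-\scrH b(o)\), gives \(b\in\mathscr S\) for which \(b-\scrH b\) is a
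constant \(v^2/2\) with \(v\ge0\). If \(v=0\), then
\(|b(p)-b(q)|\le\frac12d(p,q)^2\), so \(b\) is constant, contrary to \(c\ne0\). Thus
\(v>0\). By iteration,
\begin{equation}\label{eq:fixed}
  b(p)=\min_{q\in M}\Bigl(b(q)+\frac{d(p,q)^2}{2m}\Bigr)+\frac{mv^2}{2}
  \qquad(m=1,2,\ldots)
\end{equation}

\emph{Horizontal rays.} Given \(p_0\coloneqq p\), let \(p_{j+1}\) realize the minimum
in \(\scrH b(p_j)\). Then
\[
  b(p)=b(p_m)+\frac12\sum_{j<m}d(p_j,p_{j+1})^2+\frac{mv^2}{2}
\]
Comparison with~\eqref{eq:fixed} forces equality in the triangle and
Cauchy--Schwarz inequalities. Hence \(p_j=\gamma(j)\) for a minimizing ray
\(\gamma\) of some speed \(w\ge0\). Using~\eqref{eq:fixed} with \(q=p_m\) and another
integer \(m'\), we find \(w^2+v^2\le w^2/r+rv^2\) for every positive rational
\(r=m'/m\). The infimum of the right-hand side is \(2vw\), so \(w=v\). Since \(b\) is
\(G\)-invariant, \(p_1\) is a point of \(Gp_1\) closest to \(p\). Thus \(\gamma\) is
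horizontal.

\emph{Barriers.} By~\eqref{eq:fixed}, the function
\[
  b_m\coloneqq b(p_m)+\frac{d(\,\cdot\,,p_m)^2}{2m}+\frac{mv^2}{2}
\]
satisfies \(b_m\ge b\), with equality at \(p\). It is smooth near \(p\) because
\(\gamma\) minimizes beyond \(p_m\), and its gradient at \(p\) has length \(v\). Its
Hessian at \(p\) maps \(J(0)\) to \(-J'(0)\) for each Jacobi field \(J\) with \(J(m)=0\).
By~\eqref{eq:theta}, we get \(\Delta b_m(p)=\delta(m)\), where
\[
  \delta(s)\coloneqq-\trace\bigl(Y_s'(0)Y_s(0)^{-1}\bigr)
  =\frac{\mathrm d}{\mathrm ds}\log|\theta_\gamma(-s)|\qquad(s>0)
\]
If \(J(s)=0\), then \(-\langle J'(0),J(0)\rangle\) is the minimum of the index form
on \([0,s]\) among fields with the boundary values of \(J\). Extending such fields by
zero, we see that \(\delta\) is nonincreasing. By Corollary~\ref{co:horizontal},
\(\theta_\gamma\) grows at most polynomially. Hence
\(\lim_{m\to\infty}\delta(m)\le0\).

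Thus \(\Delta b\le0\) in the barrier sense. Let \(h\) be a primitive on \(M\) of the
harmonic one-form on \(N_1\) with periods \(c|_{\Gamma\cap\Iso_1}\). Then \(b-h\)
descends to \(N_1\) and attains its minimum. By Calabi's maximum
principle~\cite{Cal}, it is constant. So \(b\) is smooth and harmonic, and
\(\grad b|_p=\grad b_m|_p\) has length \(v\).
\end{proof}

A harmonic solution of~\eqref{eq:equivariant} is unique up to a constant, because
\(N_1\) is closed. Hence \(\mathrm db\) depends linearly and injectively on \(c\). By
polarization, the scalar products of these differentials are constant. An
orthonormal basis therefore gives a \(G\)-invariant Riemannian submersion
\begin{equation}\label{eq:x}
  x=(x_1,\ldots,x_k)\colon M\longrightarrow\bbR^k,\qquad
  \Delta x_i=0,\qquad\langle\mathrm dx_i,\mathrm dx_j\rangle=\delta_{ij}
\end{equation}
Since \(\Iso_1\) is normal, uniqueness also shows that \(x\circ a=\rho(a)\circ x\)
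for a homomorphism \(\rho\) from \(\Iso\) to the Euclidean group of \(\bbR^k\). By
construction, \(\rho(\Iso_1)\) is a full lattice of translations. Thus
\(W\coloneqq\rho(\Iso)\) is a crystallographic group. Let \(\scrT\) be the algebra of
\(W\)-invariant complex trigonometric polynomials on \(\bbR^k\).

\begin{corollary}\label{co:trigonometric}
For every \(q\in\scrT\), the function \(q\circ x\) is a curvature invariant.
\end{corollary}

\begin{proof}
By~\eqref{eq:x}, \(e^{\rmi\langle\lambda,x\rangle}\) is an eigenfunction with
eigenvalue \(-\norm{\lambda}^2\). Grouping terms according to \(\norm{\lambda}\), we
write \(q\circ x\) as a finite sum of \(\Iso\)-invariant eigenfunctions. Now apply
Theorem~\ref{th:eigenfunctions}.
\end{proof}

For \(c\in\bbR^k\), set \(D_c\coloneqq\grad\langle c,x\rangle\). By~\eqref{eq:x}, the
flow \(\varphi_t\) of \(D_c\) preserves volume, its orbits are geodesics, and
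\begin{equation}\label{eq:flow}
  x\circ\varphi_t=x+tc
\end{equation}

\begin{lemma}\label{le:flow}
Along the orbits of \(D_c\), the components of \(\nabla^mx\) are exponential
polynomials whose order is bounded in terms of \(m\) and \(n\).
\end{lemma}

\begin{proof}
For \(m=0\) this is~\eqref{eq:flow}. Suppose it holds for
\(\Phi\coloneqq\nabla^mx\). Vary an orbit through orbits of \(D_c\), so that
\(J(t)=\mathrm d\varphi_tJ(0)\) with \(J(0)\) arbitrary, and choose the frames
in~\eqref{eq:variation} with \(\Lambda(0)=0\). By
Proposition~\ref{p:finite_order}, \(\Lambda\) has bounded order. By
Lemma~\ref{le:family}~(a), so does \(\nabla_J\Phi-\Lambda\cdot\Phi\), and hence so
does \(\nabla_J\Phi\). The matrix of \(\mathrm d\varphi_t\) consists of Jacobi fields
and has determinant one, so its inverse has bounded order too. The claim for
\(\nabla\Phi\) follows.
\end{proof}

\section{Continuation to complex time}\label{se:complex}
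By Corollary~\ref{co:trigonometric} and Proposition~\ref{p:finite_order}, the
functions \(q\circ x\) with \(q\in\scrT\) are entire along geodesics. We need the
same for \(x\) itself, and must rule out branching at the complex fixed points
of~\(W\).

The group \(W\) acts properly discontinuously on \(\bbC^k\). The space \(\bbC^k/W\)
is the quotient of the algebraic torus \(\bbC^k/\rho(\Iso_1)\) by a finite group,
and \(\scrT\) is its coordinate ring. Let \(Q\colon\bbC^k\to\bbC^l\) be given by
finitely many generators of \(\scrT\). Let \(\Sigma\subseteq\bbC^k\) be the set of
points \(z\) whose stabilizer \(W_z\) is nontrivial. We use the following standard
facts about finite quotients; cf.~\cite{Car}.
\begin{itemize}
\item \(Q(\bbC^k)\) and \(Q(\Sigma)\) are closed algebraic sets, and \(Q\) induces a
  homeomorphism \(\bbC^k/W\to Q(\bbC^k)\).
\item Every \(W_z\)-invariant holomorphic germ at \(z\) has the form \(h\circ Q\), with
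  \(h\) holomorphic near \(Q(z)\). In particular, \(Q\) is an immersion outside
  \(\Sigma\).
\end{itemize}

Let \(B_1,\ldots,B_n\) be the standard horizontal vector fields on the orthonormal
frame bundle of \(M\). For a word \(\alpha=(i_1,\ldots,i_m)\), possibly empty, put
\(B_\alpha\coloneqq B_{i_1}\cdots B_{i_m}\). For a function \(f\) on \(M\), the
\(B_\alpha f\) are the components of \(\nabla^mf\). Let \(\scrP\) be the complex
algebra of functions on the frame bundle generated by the constants and all
\(B_\alpha x_j\). It contains the entries of the \(n\times k\) matrix
\[
  \nu\coloneqq(B_ix_j),\qquad\nu^\intercal\nu=\Id
\]
Let \(w=\rho(a)\in W\) have linear part \(\dot w\). Pullback by \(a\) is an automorphism
\(w^*\) of \(\scrP\) that commutes with the \(B_i\). It satisfies \(w^*x=wx\) and
\(w^*\nu=\nu\dot w^\intercal\).

\begin{proposition}\label{p:entire}
Let \(\gamma\) be a geodesic with \(x(\gamma(0))\notin\Sigma\). Then the germ of
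\(x\circ\gamma\) at \(0\) extends to an entire map \(\bbC\to\bbC^k\).
\end{proposition}

\begin{proof}
\emph{Step 1: continuation outside a discrete set.} Let \(e(t)\) be a parallel frame
along \(\gamma\). By Corollary~\ref{co:trigonometric} and
Proposition~\ref{p:finite_order}, the functions
\[
  \beta_\alpha(t)\coloneqq\bigl(B_\alpha Q(x)\bigr)(e(t))
\]
are entire. The map \(\beta\coloneqq\beta_\emptyset\) takes values in \(Q(\bbC^k)\),
and \(\mathcal Z\coloneqq\beta^{-1}(Q(\Sigma))\) is a closed discrete subset of
\(\bbC\setminus\{0\}\). Outside \(\Sigma\), the map \(Q\) is a covering onto its image
with group \(W\). Hence \(x\circ\gamma\) continues analytically along every path in
\(\bbC\setminus\mathcal Z\), as a lift \(x(t)\) of \(\beta\).

For nonempty \(\alpha\), the chain rule reads
\begin{equation}\label{eq:chain}
  \beta_\alpha=\mathrm dQ(x)\,B_\alpha x+\cdots
\end{equation}
where the omitted terms involve derivatives of \(Q\) at \(x\) and the \(B_{\alpha'}x\)
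for shorter words \(\alpha'\). Since \(\mathrm dQ(x(t))\) is injective, we can solve
for the \(B_\alpha x\) recursively. Thus all elements of \(\scrP\), restricted to
\(e(t)\), continue along the same paths. By the identity theorem,
\eqref{eq:chain} and all polynomial relations in \(\scrP\) persist. If a loop
changes \(x(t)\) into \(wx(t)\), then it changes \(B_\alpha x\) into
\(\dot wB_\alpha x\), because \(Q\circ w=Q\) and the solution of~\eqref{eq:chain} is
unique.

\emph{Step 2: the local monodromy.} Consider any branch \(x(t)\) near a point
\(t_0\in\mathcal Z\). A small loop around \(t_0\) changes it into \(wx(t)\) for some
\(w\in W\). By proper discontinuity, \(x(t)\) tends to a point \(z\) with
\(Q(z)=\beta(t_0)\), and \(w\in W_z\). It suffices to prove \(w=1\). Indeed, such loops
generate \(\pi_1(\bbC\setminus\mathcal Z)\), so \(x(t)\) will be single-valued with
removable singularities.

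Put \(r\coloneqq|W_z|\) and \(\zeta\coloneqq e^{2\pi\rmi/r}\), and substitute
\(t=t_0+s^r\), with \(s\) in a small disc \(\bbD\) about \(0\). Our branch defines an
algebra homomorphism \(\chi\) from \(\scrP\) to the holomorphic functions on
\(\bbD^*\coloneqq\bbD\setminus\{0\}\), with
\begin{equation}\label{eq:monodromy}
  \chi(\phi)(\zeta s)=\chi(w^*\phi)(s)
\end{equation}
Set \(y\coloneqq x-z\), so that \(W_z\) acts linearly and orthogonally on \(y\). Let
\(\scrP_0\subseteq\scrP\) be the subalgebra generated by all \(B_\alpha q(y)\), where
\(q\) is a \(W_z\)-invariant polynomial. Near \(z\) we have \(q(\,\cdot-z)=h\circ Q\). By
the chain rule, for small \(s\) the function \(\chi(B_\alpha q(y))\) is a polynomial in
the \(\beta_{\alpha'}(t)\) and the derivatives of \(h\) at \(\beta(t)\). Therefore
\begin{equation}\label{eq:regular}
  \chi(\scrP_0)\subseteq\scrO(\bbD)
\end{equation}
where \(\scrO(\bbD)\) denotes the holomorphic functions on the full disc.

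\emph{Step 3: retraction to the complex fiber \(x=z\).} We follow \(D_c\) for time
one, with the complex value \(c=-y\). The horizontal lift of \(D_c\) to the frame
bundle is \(\sum_i(\nu c)_iB_i\), which we again denote by \(D_c\). Since its orbits
cover geodesics, \(D_c(\nu c)=0\). Hence, for \(\phi\in\scrP\),
\[
  D_c^m\phi=\sum_{i_1,\ldots,i_m}(\nu c)_{i_1}\cdots(\nu c)_{i_m}\,
  B_{i_1}\cdots B_{i_m}\phi
\]
Let \(\phi_m\in\scrP\) be the result of substituting \(c=-y\) in this polynomial.
By Lemma~\ref{le:flow}, the matrix \((D_c^{i+j}\phi)_{i,j\ge0}\) has bounded rank,
uniformly in the frame and in \(c\in\bbR^k\). Its minors are polynomials in \(c\), so
all sufficiently large minors of \((\phi_{i+j})\) vanish. By
Lemma~\ref{le:Hankel},
\[
  \psi(\phi)\coloneqq\sum_{m\ge0}\frac{\chi(\phi_m)}{m!}
\]
is holomorphic on \(\bbD^*\). By the Leibniz rule, \(\psi\) is an algebra
homomorphism. Since \(D_cy=c\), we have \(\psi(y)=0\).

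With the complex bilinear scalar product,
\((\nu y)_i=\frac12B_i\langle y,y\rangle\). These elements lie in \(\scrP_0\) and are
fixed by \(w^*\). Hence \((w^*\phi)_m=w^*(\phi_m)\), and \(\phi\in\scrP_0\) implies
\(\phi_m\in\scrP_0\). From~\eqref{eq:monodromy}, \eqref{eq:regular} and
Lemma~\ref{le:Hankel}, now applied on \(\bbD\), we obtain
\begin{equation}\label{eq:psi}
  \psi(\phi)(\zeta s)=\psi(w^*\phi)(s),\qquad\psi(\scrP_0)\subseteq\scrO(\bbD)
\end{equation}

\emph{Step 4: the monodromy is trivial.} Let \(q\) be a \(W_z\)-invariant homogeneous
polynomial of degree \(m\), and let \(\xi\in\bbR^n\). Modulo the ideal generated by
the entries of \(y\),
\[
  \Bigl(\sum_i\xi_iB_i\Bigr)^mq(y)\equiv m!\,q(\nu^\intercal\xi)
\]
Since \(\psi(y)=0\), it follows from~\eqref{eq:psi} that
\(q(\psi(\nu)^\intercal\xi)\in\scrO(\bbD)\). Each coordinate function on \(\bbC^k\) is
a root of a monic polynomial with \(W_z\)-invariant coefficients. Hence \(\psi(\nu)\)
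is bounded near \(s=0\) and has a limit \(\nu_0\) there. We have
\(\nu_0^\intercal\nu_0=\Id\), and \(\nu_0=\nu_0\dot w^\intercal\)
by~\eqref{eq:psi}. Thus \(\dot w=\Id\). As \(w\) fixes \(z\), we conclude that \(w=1\).
\end{proof}

\subsection{Proof of Theorems~\ref{th:main_1} and~\ref{th:main_2}}\label{se:proof}
Choose \(\lambda\in\bbR^k\setminus\{0\}\) such that
\(e^{\rmi\langle\lambda,\cdot\rangle}\) is \(\rho(\Iso_1)\)-periodic. The two functions
\(e^{\pm\rmi\langle\lambda,\cdot\rangle}\) have finite \(W\)-orbits, so they are roots
of monic polynomials with coefficients in \(\scrT\). Let \(x(t)\) be the entire map
from Proposition~\ref{p:entire}. For \(q\in\scrT\), the function \(q(x(t))\) is an
exponential polynomial. Hence, for some constant \(c\),
\[
  \bigl|e^{\pm\rmi\langle\lambda,x(t)\rangle}\bigr|\le e^{c(1+|t|)}\qquad(t\in\bbC)
\]
The imaginary part of the entire function \(\langle\lambda,x(t)\rangle\) thus grows at
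most linearly. By the Borel--Carath\'eodory inequality, this function is affine.

Therefore the Hessian of \(\langle\lambda,x\rangle\) vanishes on the dense set
\(x^{-1}(\bbR^k\setminus\Sigma)\), and hence on \(M\). The field \(D_\lambda\) is
parallel, so its flow lies in \(G\). But \(x\) is \(G\)-invariant, which
contradicts~\eqref{eq:flow}. This proves that \(M/G\) is compact.

It follows that \(\Iso/G\) is finite. Since \(\Gamma\) is discrete and cocompact in
\(\Iso\), this gives~(a). By a theorem of Abels~\cite{Ab}, a manifold with a proper
smooth action of a connected Lie group \(G\) has the form \(G\times_KS\), where \(K\)
is a maximal compact subgroup and \(S\) is a \(K\)-invariant submanifold. Here
\(S/K=M/G\) is compact, so \(S\) is closed. Since \(G/K\) is contractible, \(S\) is
homotopy equivalent to \(M\). This gives~(b), and shows that \(\dim S\) is the largest
\(j\) with \(H_j(M;\bbZ)\ne0\). Every orbit maps onto \(G/K\), so its codimension is at
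most \(\dim S\). This is~(c). If \(N\) is aspherical, then \(S\) is a point and
\(M=G/K\).\qed

\section{Amenable fundamental groups}
Let \(\mathfrak g\) be the Lie algebra of \(G\), viewed as the space of Killing
fields. Let \(U\subseteq G\) be the nilradical, a closed connected normal subgroup,
with Lie algebra \(\mathfrak u\).

\begin{lemma}\label{le:nilradical}
For \(a\in G\), all eigenvalues of \(\Ad(a)|_{\mathfrak u}\) have modulus one.
\end{lemma}

\begin{proof}
Let \(p\) lie on a principal orbit. If \(Z\in\mathfrak u\) vanishes at \(p\), then
\(\ad Z\) is both nilpotent and semisimple, so \(Z\) is central. Then \(Z\) vanishes on
all principal orbits, and \(Z=0\). Hence \(Z\mapsto\norm{Z|_p}\) is a norm on
\(\mathfrak u\).

For \(m\ge1\), let \(\gamma\) be a shortest unit speed segment from \(p\) to the orbit
\(Ua^mp\), ending at \(u_ma^mp\). Its length is at most \(m\,d(p,ap)\), and it is
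orthogonal to the \(U\)-orbits. Let \(Z\in\mathfrak u\). Since \(\mathfrak u\) is an
ideal, \eqref{eq:omega} and Proposition~\ref{p:Killing} show that \(Z\circ\gamma\) is
\(\omega\)-orthogonal to \(\scrJ_\gamma^{\mathrm{hyp}}\). So it lies in
\(\scrJ_\gamma^0\). By Lemma~\ref{le:growth},
\[
  \norm[\big]{(\Ad(u_ma^m)^{-1}Z)|_p}=\norm[\big]{Z|_{u_ma^mp}}
  \le c\,m^{2n^2}\norm{Z|_p}
\]
with \(c\) independent of \(m\) and \(Z\). The group \(U\) acts trivially on the quotients
of the lower central series of \(\mathfrak u\). Hence \(\Ad(u_ma^m)^{-1}\) and
\(\Ad(a)^{-m}\) have the same eigenvalues on \(\mathfrak u\), and those of
\(\Ad(a)^{-1}\) have modulus at most one. The same applies to \(a^{-1}\).
\end{proof}

\subsection{Proof of Theorem~\ref{th:entropy}}
Both (b) and (c) imply that \(\pi_1(N)\) has subexponential growth, the latter by
Dinaburg's theorem; see~\cite{Pa}. Hence both imply~(a).

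Assume (a). By Theorem~\ref{th:main_1}, \(G\) has an amenable lattice. So \(G\) is
amenable, and its quotient by the radical is compact~\cite[Ch.~4]{Zi}. Moreover,
\(G\) acts trivially on the radical of \(\mathfrak g\) modulo \(\mathfrak u\). Together
with Lemma~\ref{le:nilradical}, this shows that all eigenvalues of all elements of
\(\Ad(G)\) have modulus one. A connected Lie group with this property has polynomial
growth~\cite{Gu}. So does its cocompact lattice \(\Gamma\cap G\), and (b) follows
from~\cite{Gr}.

By~\cite{CoG}, a real linear group whose eigenvalues all have modulus one is, in a
suitable basis, block triangular with orthogonal diagonal blocks. Hence the norm of
a product of \(m\) elements from a compact subset of \(\Ad(G)\) is bounded by a
polynomial in \(m\). Since \(M/G\) is compact, \(\norm{Z}+\norm{\nabla Z}\) grows at
most polynomially for every Killing field \(Z\). Proposition~\ref{p:Killing} now
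gives \(\scrJ_\gamma^{\mathrm{hyp}}=0\) for \emph{every} geodesic. Thus all Lyapunov
exponents vanish, and (c) follows from Ruelle's inequality and the variational
principle.

In the proof of Proposition~\ref{p:harmonic}, horizontality was used only to bound
the growth of \(\theta_\gamma\). That proof therefore applies now to every
\(c\in\Hom(\Gamma,\bbR)\), with \(\Gamma\) in place of \(\Iso_1\). It shows that all
harmonic one-forms on \(N\) have constant length. On a torus they provide a closed
orthonormal coframe, so the metric is flat. Finally, a closed simply connected
manifold with a smooth metric of zero topological entropy is rationally
elliptic~\cite[Ch.~5]{Pa}.\qed

\appendix
\section{Proofs of the lemmas on exponential polynomials}\label{se:appendix}

\begin{proof}[Proof of Lemma~\ref{le:family}]
For (a), the difference quotients of \(E\) along the integral curve of \(V\) through
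\(z\) have order \(\le2d\). They converge to \(VE(z,\cdot\,)\) locally uniformly with all
derivatives. Scale their minimal annihilating polynomials so that the coefficient
vectors have length one. A subsequence converges to a polynomial \(P\ne0\) of degree
\(\le2d\) with \(P(\partial_t)VE(z,\cdot\,)=0\). If the roots of the approximating
polynomials lie in \(\rmi\bbR\), then so do those of \(P\), by Hurwitz's theorem.

For (b), the same limit argument shows that the order of \(E(z,\cdot\,)\) is lower
semicontinuous. Being a bounded integer, it is locally constant on an open dense
set. There, the monic minimal annihilating polynomial \(P_z\) depends smoothly on
\(z\) by Cramer's rule, so its roots are locally bounded. Differentiating
\(P_z(\partial_t)E=0\) gives \(P_z(\partial_t)VE=-(VP)_z(\partial_t)E\). Hence
\(P_z(\partial_t)^2VE=0\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:growth}]
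For \(s\in[0,1]\), the sequence \(m\mapsto E(s+m)\) satisfies a linear recursion of
length \(d\) whose characteristic roots have modulus one. The norm of its companion
matrix \(A\) is bounded in terms of \(d\). In a suitable unitary basis, \(A\) is the sum
of a unitary diagonal matrix and a strictly upper triangular matrix \(T\), with
\(\norm{T}\le\norm{A}+1\). Expanding the power gives
\(\norm{A^m}\le\sum_{i<d}\binom mi\norm{T}^i\), and the estimate follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:Hankel}]
The columns of \((h_{i+j})\) are linearly dependent over the field of meromorphic
functions. Hence there are \(r\ge0\) and meromorphic \(a_0,\ldots,a_{r-1}\) with
\(h_{m+r}=\sum_{i<r}a_ih_{m+i}\) for all \(m\). Around a given point, choose a small
circle that avoids the poles of the \(a_i\). On this circle the recursion gives
\(|h_m|\le c^{m+1}\) for some \(c\). By the maximum principle, the same bound holds
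inside.
\end{proof}

\end{document}
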